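\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\Gunit}{\mathrm{m}^3\ \mathrm{kg}^{-1}\ \mathrm{s}^{-2}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Guaranteed coverage under shared systematic errors in the determination of the constant of gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laboratory values of the gravitational constant $G$ disagree because of errors that have not been identified. Existing consensus values treat these errors as independent, or as following the quoted correlations, although nobody knows which experiments have them in common.

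Here, we allow up to a fraction $\rho$ of the variance of each error to come from shared Gaussian sources. Their number, the experiments they affect, and the signs and sizes of their effects are all unknown. We prove that, for every number of experiments, the worst case for an interval between two ordered results is a single source common to all of them. This gives the exact guaranteed coverage of such intervals. The result extends to heavy-tailed individual errors, and for $\rho>0$ the intervals are asymptotically as short as possible in the worst-case model. Median statistics corresponds to $\rho=0$, and the Gaussian hierarchical model of Rinaldi et al.\ is covered by $\rho=1/2$.

From seventeen measurements, merged into eleven groups, we obtain $6.67260\le G/(10^{-11}\ \Gunit)\le 6.67435$. The coverage is $98.8\%$ if the groups are independent, and exceeds $90\%$ for every pattern of sharing with $\rho\le0.17$. The interval is $42\%$ shorter than the $90\%$ interval of Rinaldi et al.
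\end{abstract}

\section{Introduction}

The best determinations of the Newtonian constant of gravitation differ by many times their quoted uncertainties. A consensus value therefore depends mostly on what is assumed about the errors missing from the uncertainty budgets. The CODATA 2018 and 2022 adjustments \cite{codata18,codata22} enlarge all the uncertainties by a factor 3.9 and recommend
\[
G=6.67430(15)\times10^{-11}\ \Gunit\,.
\]
From the same sixteen measurements, Rinaldi, Middleton, Del~Pozzo and Gair \cite{rinaldi} infer the distribution of the systematic errors with a hierarchical model. They recommend the $90\%$ credible interval
\begin{equation}\label{eq:rinaldi}
G=6.6740^{+0.0015}_{-0.0015}\times10^{-11}\ \Gunit\,,
\end{equation}
which is six times wider than the CODATA interval of the same level.

An unidentified error can be \emph{private}, if it belongs to one experiment, or \emph{shared}, if it reaches several through a common technique, calibration or correction. Private errors average out as experiments accumulate, and shared errors need not. The distinction matters for $G$: most measurements use a torsion balance, and the distribution found in \cite{rinaldi} has three modes, which its authors tentatively attribute to families of systematics. Yet the inference in \cite{rinaldi} takes the errors to be independent. To our knowledge, no consensus interval for $G$ has a coverage guarantee when both the sizes of the errors and the pattern of sharing are unknown.

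In this paper we give such a guarantee, in a form that cannot be improved. For Gaussian errors it reads as follows. \emph{Among all $n\times n$ correlation matrices with smallest eigenvalue at least $1-\rho$, the one with every off-diagonal entry equal to $\rho$ maximises the probability that at least $t$ errors are positive, for every integer $t\ge(n+1)/2$.} A worst case over all correlation structures is thus reduced to a one-dimensional integral, which we bound in closed form.

The paper proceeds as follows. Sec.~\ref{sec:data} presents the measurements and earlier ways of combining them. Sec.~\ref{sec:analysis} sets out the error model and derives the coverage and the length of the intervals. Sec.~\ref{sec:results} applies them to $G$, and Sec.~\ref{sec:conclusions} closes with a recommended value.

\section{Measurements of the gravitational constant}\label{sec:data}

We use the sixteen CODATA input values \cite{codata18}, which are also those of \cite{rinaldi}, and the 2026 determination made at NIST with the BIPM torsion balance \cite{nist26}. Some of these results are known to be related. We merge the four from HUST, the three obtained with the BIPM balances, and the correlated pair NIST-82 and LANL-97. Each group is represented by its inverse-variance weighted mean, with the weights regarded as fixed. All the correlations quoted by CODATA then fall within groups.

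The eleven resulting values are listed in Table~\ref{tab:data}. We will make assumptions only about their errors, so the correlations inside a group need not be known.

\begin{table}[t]
\centering\small
\begin{tabular}{rll}
\toprule
Rank & Measurements & Group value\\
\midrule
1 & LENS-14: 6.67191(99) & 6.67191\\
2 & JILA-18: 6.67260(25) & 6.67260\\
3 & NIST-82: 6.67248(43); LANL-97: 6.67398(70) & 6.67289\\
4 & TR\&D-96: 6.6729(5) & 6.6729\\
5 & MSL-03: 6.67387(27) & 6.67387\\
6 & UWup-02: 6.67422(98) & 6.67422\\
7 & UZur-06: 6.67425(12) & 6.67425\\
8 & HUST-05: 6.67222(87); HUST-09: 6.67349(18); & 6.674254\\
  & HUST$_\mathrm{T}$-18: 6.674184(78); HUST$_\mathrm{A}$-18: 6.674484(78) & \\
9 & UWash-00: 6.674255(92) & 6.674255\\
10 & UCI-14: 6.67435(13) & 6.67435\\
11 & BIPM-01: 6.67559(27); BIPM-14: 6.67554(16); NIST-26: 6.67387(38) & 6.67536\\
\bottomrule
\end{tabular}
\caption{The measurements and the ordered group values, in units of $10^{-11}\ \Gunit$.}
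\label{tab:data}
\end{table}

\subsection{Existing statistical frameworks}

\subsubsection{CODATA: expansion of the quoted uncertainties}

CODATA takes a weighted mean and expands the uncertainties until no normalised residual exceeds two. Kumar \cite{kumar} has recently re-examined this proportional scaling in the light of the NIST result.

A single shared error can defeat the rule. Ignore the small quoted correlations and work in units of $10^{-16}\ \Gunit$. The weighted mean of the sixteen values has unexpanded uncertainty 3.77, and the two HUST results of 2018, each with uncertainty 7.8, carry $46.7\%$ of the weight. Give these two a large common error $e$. To leading order the mean moves by $0.467e$, the largest normalised residual is $0.533|e|/7.8$, and the expanded uncertainty is $0.129|e|$. The mean is then wrong by 3.6 standard uncertainties, however large $e$ is.

\subsubsection{Merkatas \emph{et al.}: independent dark uncertainty}

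Random-effects models add an independent error to each result. Merkatas et al.\ \cite{merkatas} let its variance differ between experiments and obtain $G=6.67408(24)\times10^{-11}\ \Gunit$. Trassinelli and Maxton \cite{trassinelli} treat each quoted uncertainty as a lower bound, again under independence.

Intervals based on independence are sensitive to modest correlations \cite{walsh}. For $n$ Gaussian errors of equal variance and common correlation $\rho$, Student's statistic is inflated by $\sqrt{1+n\rho/(1-\rho)}$. With $n=11$ and $\rho=0.17$, a nominal $90\%$ interval covers the true value $66\%$ of the time. Koch \cite{koch} gives tests that are robust to missing correlations, but they need the individual variances to be known.

\subsubsection{Rinaldi \emph{et al.}: the distribution of systematics}

In \cite{rinaldi}, each experiment measures its own value $G_i$, drawn independently from a common distribution. This distribution is taken to be either Gaussian or a Dirichlet process mixture, and it is then used as the distribution of $G$ itself. The resulting interval does not shrink to a point as experiments accumulate. We show below that, in the Gaussian case, this amounts to letting up to half of the error variance be common to all the experiments.

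\subsubsection{Gott \emph{et al.}: median statistics}

Median statistics \cite{gott} uses only the number of results on each side of the true value, which is binomial when the errors are independent and have median zero. Bethapudi and Desai \cite{bethapudi} applied it to $G$. Our intervals have the same form, and the new question is their coverage under dependence.

Specified forms of dependence have been studied before \cite{gastwirth}. In particular, Cai \cite{cai} computed the level of the sign test for equicorrelated Gaussian errors. For the interval between the smallest and the largest result, Slepian's inequality \cite{slepian} shows that equicorrelation is the worst case among Gaussian errors with correlations at most $\rho$.

That argument does not extend to the inner order statistics, whose probabilities are not monotone in the correlations. For example, take five centred Gaussian errors, of which three are identical and independent of the other two. The probability that at least four are positive falls from $3/8$ to $1/4$ when those two go from independent to identical.

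\section{Analysis with shared systematic errors}\label{sec:analysis}

Let $\hat G_1,\ldots,\hat G_n$ be the values to be combined, and $\hat G_{(1)}\le\dots\le\hat G_{(n)}$ the same values in increasing order. We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function. A function $h$ is $L$-Lipschitz if $|h(z)-h(z')|\le L\|z-z'\|$ in the Euclidean norm.

\subsection{Systematic effects modelling}

The model to have in mind is
\begin{equation}\label{eq:linear}
\hat G_i=G+s_i\varepsilon_i+\sum_{j=1}^d A_{ij}Z_j\,,\qquad
\frac{\sum_jA_{ij}^2}{s_i^2+\sum_jA_{ij}^2}\le\rho\,,
\end{equation}
where the $\varepsilon_i$ and $Z_j$ are independent standard Gaussian variables. The $Z_j$ are the shared sources. Their number $d$, the sensitivities $A_{ij}$ and the private scales $s_i>0$ are unknown, and they need not be related to the quoted uncertainties. For $0\le\rho<1$ we put
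\[
c=\sqrt{\rho/(1-\rho)}\,.
\]
Our argument needs only the following property of the signs of the errors.

\medskip\noindent
\textbf{Hypothesis $H_\rho$.} \emph{Almost surely no $\hat G_i$ equals $G$. There are a standard Gaussian vector $Z\in\mathbb R^d$ and odd, $c$-Lipschitz functions $W_i:\mathbb R^d\to\mathbb R$ such that, given $Z$, the events $\{\hat G_i>G\}$ are independent with probabilities $\Phi(W_i(Z))$.}
\medskip

These hypotheses become weaker as $\rho$ grows. The strongest, $H_0$, says that the signs are independent and fair. It holds in the independent symmetric-error models of \cite{merkatas,trassinelli}.

\subsubsection{Gaussian errors}

Model \eqref{eq:linear} satisfies $H_\rho$ with $W_i(z)=\sum_jA_{ij}z_j/s_i$. It includes every centred Gaussian error vector whose correlation matrix $R$ has smallest eigenvalue at least $1-\rho$. Indeed, we can write $R=(1-\rho)\mathbb{I}+AA^{\mathrm T}$, and each row of $A$ then has squared norm $\rho$. Since $H_\rho$ concerns only signs, it continues to hold if each error is distorted by its own sign-preserving function. The errors may therefore be skewed.

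In the Gaussian model of \cite{rinaldi}, $G$ and the $G_i$ are treated as independent draws with mean $\mu$ and variance $\Sigma^2$, and $\hat G_i$ is $G_i$ plus a statistical error of variance $\sigma_i^2$. Thus $\hat G_i-G$ consists of a private term $\hat G_i-\mu$, of variance $\Sigma^2+\sigma_i^2$, and a common term $\mu-G$, of variance $\Sigma^2$. The errors follow \eqref{eq:linear} with $\rho=1/2$.

\subsubsection{Non-Gaussian errors}

Heavy tails, outliers and nonlinear responses to the shared sources are also allowed.

\begin{proposition}\label{prop:model}
Let $\hat G_i=G+\tau_i\varepsilon_i+U_i+h_i(Z)$, where $Z$ and all the $\tau_i,\varepsilon_i,U_i$ are independent. Here $\tau_i>0$ is a random scale with $s_i=1/\E[1/\tau_i]>0$, and $U_i$ has any distribution symmetric about zero. If each $h_i$ is odd and $cs_i$-Lipschitz, then $H_\rho$ holds.
\end{proposition}

\begin{proof}
We drop the index $i$. The function $I=\phi\circ\Phi^{-1}$ is concave, since $I''=-1/I$. We use it to pass a gradient bound through an average, a standard device \cite{bakry}. Let $F_0$ be the distribution function of $\tau\varepsilon$. As $\tau$ grows, $1/\tau$ decreases and $\phi(x/\tau)$ does not, so their covariance is at most zero. Together with Jensen's inequality, this gives
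\[
F_0'(x)=\E\big[\phi(x/\tau)/\tau\big]\le \frac1s\,\E\,I\big(\Phi(x/\tau)\big)\le\frac1s\,I\big(F_0(x)\big)\,.
\]
A second use of Jensen's inequality gives $F'\le I(F)/s$ for $F(x)=\E F_0(x-U)$, the distribution function of $\tau\varepsilon+U$. Hence $\Phi^{-1}\circ F$ is $(1/s)$-Lipschitz, and it is odd by symmetry. Given $Z$, the error is positive with probability $F(h(Z))$, so we may take $W=\Phi^{-1}\circ F\circ h$.
\end{proof}

Student and Laplace errors are of the form $\tau\varepsilon$. Independent sources with rectangular distributions are odd Lipschitz functions of Gaussian variables, so they too can serve as shared sources.

\subsection{Coverage}

For an integer $1\le k\le(n+1)/2$, define
\begin{equation}\label{eq:beta}
\beta_{n,k}(\rho)=\int_{-\infty}^{\infty}\phi(z)\sum_{j=0}^{k-1}\binom nj\Phi(cz)^j\,\Phi(-cz)^{n-j}\,\dd z\,.
\end{equation}

\begin{theorem}\label{thm:main}
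Under $H_\rho$, each of the probabilities $\Prob(\hat G_{(k)}>G)$ and $\Prob(\hat G_{(n+1-k)}<G)$ is at most $\beta_{n,k}(\rho)$. Consequently,
\begin{equation}\label{eq:coverage}
\Prob\big(\hat G_{(k)}\le G\le\hat G_{(n+1-k)}\big)\ge1-2\beta_{n,k}(\rho)\,.
\end{equation}
Equality holds for a single common source, $\hat G_i=G+s_i(\varepsilon_i+cZ_1)$, with any $s_i>0$.
\end{theorem}

The idea of the proof is to replace the $n$ different shifts $W_i(Z)$ by one equivalent common shift, and to show that this shift fluctuates no more than $cZ_1$.

Put $t=n+1-k\ge(n+1)/2$. For $w\in\mathbb R^n$, let $\xi_1,\ldots,\xi_n$ be independent Bernoulli variables with $\Prob(\xi_l=1)=\Phi(w_l)$, and let $S=\sum_l\xi_l$. Define
\[
g(w)=\Prob(S\ge t)\,,\qquad b(x)=g(x,\ldots,x)\,.
\]
The function $b$ maps $\mathbb R$ onto $(0,1)$, with derivative
\begin{equation}\label{eq:bprime}
b'(x)=n\binom{n-1}{t-1}\phi(x)\,\Phi(x)^{t-1}\Phi(-x)^{n-t}>0\,.
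\end{equation}
The \emph{equivalent shift} is the smooth function $T(w)=b^{-1}(g(w))$.

\subsubsection{Two properties of the equivalent shift}

The first property belongs to a line of comparisons between unequal and equal trials that goes back to Hoeffding \cite{hoeffding}. We use Newton's inequalities \cite{hlp}: if $e_r$ is the $r$th elementary symmetric polynomial of $n$ positive numbers, then $e_r/\binom nr$ is log-concave in $r$. The probability $\Prob(S=r)$ is proportional to $e_r$ evaluated at the odds $\Phi(w_l)/\Phi(-w_l)$. In particular, the distribution of any such count is log-concave.

\begin{lemma}\label{lem:sym}
For every $w$, $T(w)+T(-w)\le0$.
\end{lemma}

\begin{proof}
Let $x=T(w)$ and $u_r=\Prob(S=r)$, and let $v_r$ be the binomial probabilities for $n$ trials with success probability $\Phi(x)$. By Newton's inequalities $u_r/v_r$ is log-concave, so the set $J=\{r:u_r\ge v_r\}$ consists of consecutive integers.

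By the definition of $x$, the differences $u_r-v_r$ sum to zero over $r\ge t$, and therefore also over $r<t$. So $J$ meets both ranges, and hence contains $t-1$. On $r=0,\ldots,t-1$, any negative differences thus precede all the nonnegative ones. Their total is zero, so every partial sum starting at $r=0$ is at most zero. Since $n-t\le t-1$,
\[
g(-w)=\sum_{r\le n-t}u_r\le\sum_{r\le n-t}v_r=b(-x)\,,
\]
which means that $T(-w)\le-x$.
\end{proof}

The second property is the main step. It says that an order statistic of unit-variance Gaussian variables is least dispersed when their means are equal. Yu \cite{yu} proved an analogous statement for exponential variables with unequal scales.

\begin{lemma}\label{lem:lip}
For all $w$ and $w'$, $|T(w)-T(w')|\le\max_l|w_l-w'_l|$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$, which implies $t\ge2$. Write $\partial_l=\partial/\partial w_l$ and $D=\sum_l\partial_l$. We have
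\[
\partial_lg=\phi(w_l)\,\Prob(S-\xi_l=t-1)>0\,,\qquad \partial_lT=\partial_lg/b'(T)\,.
\]
It suffices to show that, at every point $w^\circ$,
\begin{equation}\label{eq:goal}
Dg(w^\circ)\le b'\big(T(w^\circ)\big)\,.
\end{equation}
Indeed, the derivatives $\partial_lT$ are then positive with sum at most one, and the lemma follows by integrating along a segment.

Let $w$ maximise $Dg$ on the compact set
\[
\Omega=\big\{w\in[\min\nolimits_lw_l^\circ,\max\nolimits_lw_l^\circ]^n:\ g(w)=g(w^\circ)\big\}\,.
\]
If all the coordinates of $w$ are equal, they equal $T(w^\circ)$. Then $Dg(w)=b'(T(w^\circ))$ and \eqref{eq:goal} follows.

Suppose instead that the largest coordinate $w_i$ exceeds the smallest coordinate $w_j$. By the implicit function theorem, we can raise $w_j$ at initial rate $1/\partial_jg$ and lower $w_i$ at initial rate $1/\partial_ig$ while keeping $g$ fixed. For a short time this path stays in $\Omega$. The initial rate of change of $Dg$ along it is
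\[
\Delta=D\log\partial_jg-D\log\partial_ig\,.
\]
We show that $\Delta>0$, which contradicts the choice of $w$.

\emph{Computing $\Delta$.} Let $S'=S-\xi_i-\xi_j$, and put $A=\Prob(S'=t-2)>0$ and $B=\Prob(S'=t-1)$. Then
\[
\partial_ig=\phi(w_i)\big[\Phi(w_j)A+\Phi(-w_j)B\big]\,,
\]
and likewise with $i$ and $j$ exchanged. Introduce
\[
m_+(x)=x+\frac{\phi(x)}{\Phi(x)}\,,\qquad m_-(x)=x-\frac{\phi(x)}{\Phi(-x)}\,.
\]
These are the means of a unit-variance Gaussian variable centred at $x$, conditioned to be positive and negative respectively. Both are strictly increasing, because their derivatives are the corresponding conditional variances.

If $t=n$, then $B=0$ and $\Delta=m_+(w_i)-m_+(w_j)>0$. If $t<n$, then $B>0$, and we set
\[
\delta=D\log B-D\log A\,,\qquad
\eta_l=\frac{\Phi(w_l)A}{\Phi(w_l)A+\Phi(-w_l)B}\quad(l=i,j)\,,
\]
so that $0<\eta_j<\eta_i<1$. Differentiation gives
\[
D\log\partial_ig=-w_i-w_j+D\log B+\eta_jm_+(w_j)+(1-\eta_j)m_-(w_j)-\eta_j\delta\,.
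\]
Subtracting this from the same expression with $i$ and $j$ exchanged, we find
\begin{align}
\Delta={}&(\eta_i-\eta_j)\big[m_+(w_i)-m_-(w_j)-\delta\big]\notag\\
&+\eta_j\big[m_+(w_i)-m_+(w_j)\big]+(1-\eta_i)\big[m_-(w_i)-m_-(w_j)\big]\,.\label{eq:delta}
\end{align}
The last two terms are positive. It remains to show that the first is nonnegative.

\emph{Bounding $\delta$.} The derivative in $w_l$ of the log-probability of the outcome $\xi_l$ is
\[
\xi_l\big[m_+(w_l)-m_-(w_l)\big]-\phi(w_l)/\Phi(-w_l)\,.
\]
Taking its conditional mean given $S'=t-1$ and given $S'=t-2$, and subtracting, we obtain
\[
\delta=\sum_{l\ne i,j}\gamma_l\big[m_+(w_l)-m_-(w_l)\big]\,,\qquad
\gamma_l=\E[\xi_l\mid S'=t-1]-\E[\xi_l\mid S'=t-2]\,.
\]
The $\gamma_l$ sum to $(t-1)-(t-2)=1$. If $q_r=\Prob(S'-\xi_l=r)$, a direct calculation gives
\[
\gamma_l=\frac{\Phi(w_l)\Phi(-w_l)}{AB}\,\big(q_{t-2}^2-q_{t-3}\,q_{t-1}\big)\,,
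\]
which is nonnegative by log-concavity. So $\delta$ is a weighted average of the numbers $m_+(w_l)-m_-(w_l)$. Each of them is at most $m_+(w_i)-m_-(w_j)$, because $w_j\le w_l\le w_i$. The first term of \eqref{eq:delta} is therefore nonnegative, and $\Delta>0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

The event $\hat G_{(k)}>G$ occurs when at least $t$ of the values exceed $G$. With $W=(W_1,\ldots,W_n)$, its probability is $\E\,g(W(Z))=\E\,b(T(W(Z)))$. Define
\[
M(z)=\tfrac12\big[T(W(z))-T(-W(z))\big]\,.
\]
The function $M$ is odd, because $W$ is. It is $c$-Lipschitz by Lemma~\ref{lem:lip}, and $T(W(z))\le M(z)$ by Lemma~\ref{lem:sym}. Since $M(Z)$ has a symmetric distribution,
\begin{equation}\label{eq:reduce}
\Prob\big(\hat G_{(k)}>G\big)\le\E\,b(M(Z))=\E\,\bar b\big(|M(Z)|\big)\,,\qquad
\bar b(x)=\tfrac12\big[b(x)+b(-x)\big]\,.
\end{equation}
The function $\bar b$ is nondecreasing on $x\ge0$, since there \eqref{eq:bprime} gives
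\[
b'(x)/b'(-x)=\big[\Phi(x)/\Phi(-x)\big]^{2t-n-1}\ge1\,.
\]

If $c=0$, then $M=0$ and the right-hand side of \eqref{eq:reduce} is $b(0)=\beta_{n,k}(0)$. For $c>0$ we use the Gaussian isoperimetric inequality \cite{borell,sudakov}: if a set has standard Gaussian measure at least $1/2$, then the points within distance $r$ of it have measure at least $\Phi(r)$. The set $\{M\le0\}$ has measure at least $1/2$, and $M\le y$ within distance $y/c$ of it. Hence $\Prob(M(Z)>y)\le\Phi(-y/c)$ for $y\ge0$. By symmetry, $|M(Z)|$ is stochastically no larger than $|cZ_1|$. It follows that
\[
\Prob\big(\hat G_{(k)}>G\big)\le\E\,\bar b\big(|cZ_1|\big)=\E\,b(cZ_1)=\beta_{n,k}(\rho)\,.
\]

Reversing the signs of all the errors replaces $W$ by $-W$ and gives the other bound. For a single common source $W_i(z)=cz_1$, so both probabilities equal $\E\,b(cZ_1)$. The two events are disjoint, which gives equality in \eqref{eq:coverage}.\hfill$\square$

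\medskip
The theorem also tolerates results about which nothing is assumed.

\begin{corollary}\label{cor:bad}
Suppose that a fixed but unknown set of $n_0$ values is arbitrary, and that the others satisfy $H_\rho$. If $k\le(n-n_0+1)/2$, the interval in \eqref{eq:coverage} has coverage at least $1-2\beta_{n-n_0,k}(\rho)$.
\end{corollary}

\begin{proof}
The interval contains the one formed, with the same $k$, from the $n-n_0$ other values.
\end{proof}

It matters that each value counts once, because a common source need not be the worst case for a weighted count. Take weights $(4,1,1,1,1)$ and the event that the values above $G$ have total weight at least 5. Its probability is $15/32$ for independent errors. For a common source with $\rho=1/2$ it is $1/2-1/30$, which is smaller.

\subsection{Inference}

To obtain a confidence level $1-\alpha$, we take the largest $k$ with $2\beta_{n,k}(\rho)\le\alpha$, and we report the whole real line if there is none. This choice does not depend on the measured values.

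\subsubsection{A closed form for the confidence level}

The integral \eqref{eq:beta} is a binomial sum at $\rho=0$. For other values it can be bounded without numerical quadrature.

\begin{proposition}\label{prop:closed}
If $a\ge1$ is an integer and $\rho\le\rho_a=\pi/[2\pi+4(a-1)]$, then
\begin{equation}\label{eq:closed}
\beta_{n,k}(\rho)\le\binom{n+2a-1}{n}^{-1}\sum_{j=0}^{k-1}\binom{j+a-1}{j}\binom{n-j+a-1}{n-j}\,.
\end{equation}
For $a=1$ and $\rho=1/2$ there is equality, and $\beta_{n,k}(1/2)=k/(n+1)$.
\end{proposition}

\begin{proof}
Let $X$ be such that $\Phi(X)$ has the Beta$(a,a)$ distribution. The right-hand side of \eqref{eq:closed} is the beta-binomial probability $\E\,b(X)=\E\,\bar b(|X|)$. Since $\bar b$ is nondecreasing on $x\ge0$, it suffices to show that $|cZ_1|$ is stochastically no larger than $|X|$. This is trivial for $c=0$, so let $c>0$.

The density of $X$ is proportional to $\phi(x)Q^{a-1}$, where $Q=\Phi(x)\Phi(-x)$. Now $1-4Q$ is the Gaussian measure of the square $[-|x|,|x|]^2$. In polar coordinates, with $u=x^2/2$, this gives the known representation \cite{craig}
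\[
Q=\frac1\pi\int_0^{\pi/4}e^{-u/\cos^2\theta}\,\dd\theta\,.
\]
As a mixture of exponentials, $Q$ is log-convex in $u$. So $-\dd\log Q/\dd u$ never exceeds its value at $u=0$, which is $4/\pi$.

Consider the logarithm of the ratio of the density of $cZ_1$ to that of $X$. Its derivative in $u$ is at most $-(c^{-2}-1)+4(a-1)/\pi$, and this is at most zero when $\rho\le\rho_a$. A density ratio that does not increase with $|x|$ implies the required stochastic order. For $a=1$ and $c=1$ the two distributions coincide.
\end{proof}

\subsubsection{Length of the intervals}

Using only order statistics might seem wasteful. We therefore compare our interval with all its competitors in the worst-case model
\begin{equation}\label{eq:equi}
\hat G_i=G+s(\varepsilon_i+cZ_1)\,.
\end{equation}
The competitors may use the Gaussian form and the values of $s$ and $c$. We require only that they be \emph{equivariant}: adding a constant to all the values adds the same constant to the endpoints. Let $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

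\begin{proposition}\label{prop:length}
In model \eqref{eq:equi}, every equivariant interval with coverage at least $1-\alpha$ has expected length at least
\begin{equation}\label{eq:lower}
2z_\alpha s\sqrt{c^2+1/n}\,.
\end{equation}
For fixed $\rho,\alpha\in(0,1)$, the expected length of our interval divided by \eqref{eq:lower} tends to one as $n\to\infty$.
\end{proposition}

\begin{proof}
The arithmetic mean of the values is Gaussian, with mean $G$ and variance $\nu^2=s^2(c^2+1/n)$, and it is independent of the residuals. Given the residuals, an equivariant interval has a fixed length $L$ and a fixed position relative to the mean. Its conditional coverage is at most $2\Phi(L/2\nu)-1$, which is concave in $L\ge0$. Jensen's inequality gives $\E L\ge2z_\alpha\nu$.

Our interval has expected length $2s\,\E\varepsilon_{(n+1-k)}$, where $\varepsilon_{(r)}$ is the $r$th smallest of the $\varepsilon_i$. If $k/n\to q\in(0,1/2]$, the law of large numbers and dominated convergence give $\beta_{n,k}(\rho)\to\Phi(\Phi^{-1}(q)/c)$. Since $\beta_{n,k}$ increases with $k$, the selected $k$ satisfies $k/n\to\Phi(-cz_\alpha)$. Hence $\varepsilon_{(n+1-k)}\to cz_\alpha$ in probability. The second moments are bounded, because $k\,\varepsilon_{(n+1-k)}^2\le\sum_i\varepsilon_i^2$, so the means converge as well. The expected length tends to $2z_\alpha sc$, which is the limit of \eqref{eq:lower}.
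\end{proof}

For large $n$, the central $1-\alpha$ range of the measured values in model \eqref{eq:equi} has length $2z_\alpha s$. This range is what the prescription of \cite{rinaldi} targets when statistical errors are negligible. Our interval is $c$ times as long: it is the same at $\rho=1/2$ and shorter for every $\rho<1/2$.

The proposition also shows that some assumption on sharing is unavoidable. In model \eqref{eq:equi} the differences between experiments do not depend on $c$, so the data cannot reveal it, while the bound \eqref{eq:lower} grows without limit with $c$.

\section{Results}\label{sec:results}

We apply the above to the $n=11$ values of Table~\ref{tab:data}. We use Proposition~\ref{prop:closed} with $a=7,4,2,1$, for which $\rho_a$ is $0.103\ldots$, $0.171\ldots$, $0.305\ldots$ and $0.5$. For example, $a=4$ and $k=2$ give
\[
1-2\beta_{11,2}(0.17)\ge1-2\,\frac{\binom{14}{3}+4\binom{13}{3}}{\binom{18}{7}}=1-\frac{3016}{31824}>0.905\,.
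\]
The intervals and their guaranteed coverages are collected in Table~\ref{tab:results}.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\toprule
 & & \multicolumn{5}{c}{Guaranteed coverage (\%)}\\
$k$ & Interval & $\rho=0$ & $0.10$ & $0.17$ & $0.30$ & $0.50$\\
\midrule
1 & $[6.67191,\ 6.67536]$ & 99.9 & 99.0 & 97.7 & 93.4 & 83.3\\
2 & $[6.67260,\ 6.67435]$ & 98.8 & 94.5 & 90.5 & 81.3 & 66.6\\
3 & $[6.67289,\ 6.67426]$ & 93.4 & 83.2 & 76.6 & 64.8 & 50.0\\
\bottomrule
\end{tabular}
\caption{Intervals for $G$, in units of $10^{-11}\ \Gunit$, and lower bounds on their coverage under $H_\rho$, rounded down.}
\label{tab:results}
\end{table}

The interval with $k=2$ keeps $90\%$ coverage for every pattern of sharing with $\rho\le0.17$. Its width is $0.00175\times10^{-11}\ \Gunit$, against $0.0030\times10^{-11}\ \Gunit$ for Eq.~\eqref{eq:rinaldi}. Three further checks bear on it:
\begin{itemize}
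\item \emph{One faulty group.} If one group is arbitrarily wrong and the others satisfy $H_{0.10}$, Corollary~\ref{cor:bad} gives a coverage of at least $1-2\times43043/1144066>92.4\%$.
\item \emph{The data set.} The new NIST result affects only the largest group value, so the interval is the same with the sixteen measurements of \cite{rinaldi}.\footnote{The NIST web record of \cite{nist26} lists $6.67366(20)$ in place of $6.67387(38)$. With that value the largest entry of Table~\ref{tab:data} becomes $6.67494$, and the intervals with $k\ge2$ are unchanged.} If these sixteen are left ungrouped and assumed to satisfy $H_{0.17}$, then $k=3$ gives $[6.67248,\,6.67449]\times10^{-11}\ \Gunit$ with coverage at least $1-2\times11033/245157>90.9\%$.
\item \emph{Efficiency.} In model \eqref{eq:equi} with $n=11$, the interval has expected length $2.124\,s$, from the tabulated value $\E\varepsilon_{(10)}=1.0619$ \cite{harter}. For $\rho=0.17$ and $\alpha=0.1$, the bound \eqref{eq:lower} is $1.789\,s$. The interval is thus at most $19\%$ longer than any valid equivariant competitor in that model.
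\end{itemize}

The value $0.17$ is not an estimate of the shared fraction. It states how much sharing this interval withstands at the $90\%$ level. The gain over Eq.~\eqref{eq:rinaldi} comes from taking $\rho$ below $1/2$. At $\rho=1/2$ there is no gain, and even the full range of the eleven values covers $G$ with a guaranteed probability of only $5/6$. Our interval is also wider than those of \cite{codata22,merkatas}, which make no allowance for unknown sharing. Finally, $H_\rho$ requires each error to be as likely positive as negative, so a bias of known direction must be corrected beforehand.

\section{Conclusions}\label{sec:conclusions}

We have determined the exact worst-case coverage of order-statistic intervals when a bounded fraction of each error comes from unknown shared sources. The worst case is one source common to all the experiments. The guarantee holds for any number of experiments, requires no prior distribution, and does not depend on the quoted uncertainties being correct.

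The result also clarifies why published uncertainties on $G$ differ so much. Analyses with independent errors set the shared fraction to zero, whereas using the distribution of systematics as the distribution of $G$ corresponds to a fraction of about one half. The scatter of the measurements cannot decide between them. Table~\ref{tab:results} makes the choice explicit, and evidence on it must come from the study of the experiments themselves.

Taking the median of the groups as the central value, we recommend
\[
G=6.67422^{+0.00013}_{-0.00162}\times10^{-11}\ \Gunit\,.
\]
This interval has $98.8\%$ coverage for independent groups, and more than $90\%$ under $H_\rho$ for every $\rho\le0.17$.

\section*{Statements and declarations}

\subsection*{Code and data availability}
No code or simulation was used. The input data are published values and are reproduced in Table~\ref{tab:data}.

\end{document}
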